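\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\portsquare}{\draw[gray] (-1,-1) rectangle (1,1);
\foreach \ang in {0,90,180,270} {\draw[rotate=\ang,line width=2pt,gray] (1,.5)--(1,1)--(.5,1);}}
\tikzset{over/.style={preaction={draw=white,line width=4pt,-}}}

\title[Colored Jones polynomials of $2$-bridge links by normal ordering]{The $\mathfrak{sl}_3$ colored Jones polynomials of $2$-bridge links by normal ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

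\begin{document}

\begin{abstract}
Yuasa computed the $\mathfrak{sl}_2$ colored Jones polynomials and the $\mathfrak{sl}_3$ colored Jones polynomials of type $(n,0)$ for all $2$-bridge links.
We prove both formulas by one short argument.
Arcs stacked between four clasps satisfy the relation of the $q$-Weyl algebra, and the two half twists of a crossingless diagram are the two orderings of one monomial.
The twist formula thus comes from a single crossing change and the $q$-binomial theorem.
\end{abstract}
\maketitle

\section{Introduction}
The Kauffman bracket~\cite{Kauffman} and Kuperberg's $A_2$ bracket~\cite{Kuperberg} describe the $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ link invariants by local relations among diagrams.
A color is represented by a cable carrying an idempotent, called a clasp.
To compute a colored invariant in this way, one needs a rule for removing twists from a pair of cables.

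Masbaum~\cite{Masbaum} gave such a rule for $\mathfrak{sl}_2$ and applied it to twist knots.
Kawagoe~\cite{Kawagoe} gave one for the HOMFLY-PT skein by a two-parameter recursion on diagrams.
Yuasa~\cite{Yuasa17} gave one for $A_2$ webs and deduced explicit formulas for all $2$-bridge links.
His proof first unwinds one strand from a cable, then derives a recursion for two cables, and solves it by counting lattice paths.
A sliding lemma and a formula for $m$ twists then lead to the links.
This method is also used in \cite{Yuasa20} and, recently, by Collier~\cite{Collier}.
A different approach to rational links rests on the twist rules that Wedrich~\cite{Wedrich} obtained from skew Howe duality; see \cite{Higgins} for a recent account.

In this paper we prove Yuasa's formulas \cite[Theorems~5.4 and~5.7]{Yuasa17}, with two misprints corrected (Theorem~\ref{main} and Remark~\ref{misprints}).
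Since a clasp absorbs braids, arcs ending on clasps can be stacked on top of one another like the letters of a word.
The skein relation at one crossing then reads
\[
xy=q\,yx+(1-q)z,\qquad z\text{ central}.
\]
Up to a power of the framing factor, the right-handed and left-handed half twists of a crossingless diagram are $z^{n-k}x^ky^k$ and $z^{n-k}y^kx^k$.
A full twist is therefore computed by reordering $x^ky^k$.
This replaces the recursions on twisted diagrams and the count of lattice paths.
It involves no trivalent webs, and it treats $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ together.

The following ingredients are borrowed.
The plan of expanding one twist region after another in crossingless diagrams, and then closing up, is that of \cite{Masbaum,Yuasa17}.
Stacking arcs that end at boundary marked points is the product in the skein algebras of Muller~\cite{Muller} and Ishibashi--Yuasa~\cite{IshibashiYuasa}, and a HOMFLY-PT relation for such arcs appears in Cooper--Samuelson~\cite{CooperSamuelson}.
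Normal ordering in the $q$-Weyl algebra is classical; see Varvak~\cite{Varvak}.
What we add is the identification of the full twist with normal ordering, which we have not found in the literature.

Section~2 fixes a normalization of the brackets and recalls the clasps.
Section~3 proves the twist formula, and Section~4 applies it to $2$-bridge links.

\section{Preliminaries}
\subsection{$q$-binomial coefficients}
We work over $\mathbb{Q}(q^{1/12})$ and write
\[
[n]=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}},\qquad
(q)_n=\prod_{i=1}^n(1-q^i),\qquad
\binom{n}{n_1,\dots,n_m}_{\!q}=\frac{(q)_n}{(q)_{n_1}\cdots(q)_{n_m}},
\]
where $n_1+\dots+n_m=n$.
We put $\binom nk_q=\binom{n}{k,n-k}_q$.
The $q$-binomial theorem \cite[Chapter~IV]{Kassel} states that
\begin{equation}\label{qbinom}
BA=qAB\quad\Longrightarrow\quad (A+B)^K=\sum_{k=0}^K\binom Kk_{\!q}A^kB^{K-k}.
\end{equation}

\subsection{The $A_1$ and $A_2$ brackets}
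Let $N=2$ or $3$.
We write $\langle\,\cdot\,\rangle_2$ for the Kauffman bracket and $\langle\,\cdot\,\rangle_3$ for the $A_2$ bracket, in the conventions of \cite{Yuasa17}.
They are invariants of oriented framed tangles with values in web spaces \cite{Kauffman,Kuperberg}.
Let $X_+$, $X_-$ and $X_0$ be a positive crossing, a negative crossing and their oriented smoothing.
In both cases
\[
\langle X_\pm\rangle_N=c^{\pm1}\bigl(X_0-q^{\mp1/2}U\bigr),
\]
and a trivial loop has the value $\delta$, with the following data.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$N$ & $U$ & $c$ & $\delta$ & $t$\\ \hline
$2$ & minus the other smoothing & $q^{1/4}$ & $-[2]$ & $-q^{1/2}$\\
$3$ & the web with two trivalent vertices & $q^{1/3}$ & $[3]$ & $q$
\end{tabular}
\end{center}
The last column defines $t$. Note that $t^2=q^{N-1}$ and $(1-q)\delta=t^{-1}-qt$.

From now on a diagram $D$ of writhe $w(D)$ stands for its \emph{normalized value}
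\[
\langle D\rangle=c^{-w(D)}\langle D\rangle_N .
\]
This is again an invariant of framed tangles, and it is compatible with gluing.
Now $X_\pm=X_0-q^{\mp1/2}U$.
Closing one strand of $U$ gives the factor $-1$ for $N=2$ and $[2]$ for $N=3$.
Hence
\begin{gather}
X_-=qX_++(1-q)X_0,\label{skein}\\
\text{a positive curl is a factor }t,\quad\text{a negative curl is a factor }t^{-1}.\label{curl}
\end{gather}

\subsection{Clasps}
On $n$ parallel strands, let $U_i$ and $T_i$ denote $U$ and $X_+$ on the strands $i,i+1$.
The \emph{clasps} are defined by $f_0=\emptyset$, $f_1=$ one strand, and
\[
f_n=f_{n-1}-\frac{[n-1]}{[n]}\,f_{n-1}U_{n-1}f_{n-1},
\]
where $f_{n-1}$ acts on the first $n-1$ strands.
We quote their basic property \cite{Wenzl,Kuperberg,OhtsukiYamada}: $f_n^2=f_n$ and $U_if_n=f_nU_i=0$ for all $i$.
Since $U_i=q^{1/2}(1-T_i)$, this gives
\begin{equation}\label{absorb}
\beta f_n=f_n\beta=f_n\quad\text{for every $n$-strand braid }\beta,
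\end{equation}
and the recursion becomes
\begin{equation}\label{rec}
(1-q^n)f_n=(1-q)f_{n-1}+(q-q^n)f_{n-1}T_{n-1}f_{n-1}.
\end{equation}
So $f_n$ is a linear combination of braids whose coefficients sum to $1$.
In particular, a clasp slides along its cable and absorbs any smaller clasp.

\begin{LEM}\label{trace}
Put
\[
d_n=t^{-n}\prod_{i=1}^n\frac{1-t^2q^i}{1-q^i}.
\]
Closing $k$ strands on either side of $f_n$ gives $(d_n/d_{n-k})f_{n-k}$.
In particular, the closure of $f_n$ is $d_n$.
\end{LEM}
\begin{proof}
Close the last strand in \eqref{rec}.
The right-hand side becomes $f_{n-1}$ times $(1-q)\delta+(q-q^n)t=t^{-1}(1-t^2q^n)$.
This is the case $k=1$, and we iterate.
For the other side, conjugation by the half twist braid exchanges $T_i$ with $T_{n-i}$ and fixes $f_n$ by \eqref{absorb}.
\end{proof}

\section{Colored skein relations}
\subsection{Stacking arcs}
Fix $n\geq0$.
Let $Q$ be a square, and choose disjoint intervals $\NW$, $\NE$, $\SE$, $\SW$ of $\partial Q$ around its corners.
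Their products with $[0,1]$ are four rectangles in the boundary of $Q\times[0,1]$, which we call \emph{ports}.
We consider oriented framed tangles in $Q\times[0,1]$ that have $n$ endpoints in each port.
At each port the strands are all incoming or all outgoing, and the framing is vertical.

To evaluate such a tangle, join the endpoints in each port to a clasp $f_n$ by a braid running outward, and take the normalized value.
By \eqref{absorb}, the choice of these braids does not matter.
The track of moving endpoints is itself such a braid, so
\begin{equation}\label{move}
\text{\emph{the value is invariant under isotopies that move endpoints within their ports.}}
\end{equation}

Define three diagrams in $Q$ (Figure~\ref{letters}).
The diagram $x$ is the diagonal $\SE\to\NW$, and $y$ is the diagonal $\SW\to\NE$.
The diagram $z$ is a pair of arcs $\SW\to\NW$ and $\SE\to\NE$, disjoint from both diagonals.
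Consider a word in $x,y,z$ with $\#x+\#z=\#y+\#z=n$.
We regard it as a tangle by placing its letters in successive horizontal layers of $Q\times[0,1]$, with the first letter on top.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,>=stealth]
\begin{scope}
\portsquare
\draw[thick,->] (1,-1)--(-1,1);
\node at (0,-1.45) {$x$};
\end{scope}
\begin{scope}[xshift=3.2cm]
\portsquare
\draw[thick,->] (-1,-1)--(1,1);
\node at (0,-1.45) {$y$};
\end{scope}
\begin{scope}[xshift=6.4cm]
\portsquare
\draw[thick,->] (-1,-.7) to[out=45,in=-45] (-1,.7);
\draw[thick,->] (1,-.7) to[out=135,in=-135] (1,.7);
\node at (0,-1.45) {$z$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw[thick,->] (-1,-1)--(1,1);
\draw[line width=5pt,white] (.4,-.4)--(-.4,.4);
\portsquare
\draw[thick,->] (1,-1)--(-1,1);
\node at (0,-1.45) {$xy$};
\end{scope}
\end{tikzpicture}
\caption{The three letters and the word $xy$}
\label{letters}
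\end{figure}

\begin{LEM}\label{weyl}
The following relations may be applied at any position of a word:
\begin{equation}\label{rel}
xz=zx,\qquad yz=zy,\qquad xy=q\,yx+(1-q)z.
\end{equation}
\end{LEM}
\begin{proof}
The diagram $z$ is disjoint from $x$ and $y$, so its layer can be moved vertically through theirs by \eqref{move}.
A slab containing just two consecutive layers $xy$ contains one negative crossing.
Up to moving endpoints within this slab, changing the crossing gives $yx$ and smoothing it gives $z$.
Now apply \eqref{skein}.
\end{proof}

\begin{LEM}[Normal ordering]\label{order}
In any algebra with elements $x,y,z$ satisfying \eqref{rel},
\[
x^Ky^K=\sum_{k=0}^Kp_{K,k}(q)\,z^{K-k}y^kx^k,
\qquad\text{where}\quad
p_{K,k}(q)=q^{k^2}\frac{(q)_K}{(q)_k}\binom Kk_{\!q}.
\]
\end{LEM}
\begin{proof}
Induction on $b$ gives $xy^b=q^by^bx+(1-q^b)zy^{b-1}$.
So left multiplication by $x$ is represented on formal ordered monomials by $A+B$, where
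\[
A(z^ry^bx^a)=q^b\,z^ry^bx^{a+1},\qquad
B(z^ry^bx^a)=(1-q^b)\,z^{r+1}y^{b-1}x^a.
\]
These operators satisfy $BA=qAB$, and $A^kB^{K-k}(y^K)=q^{k^2}\frac{(q)_K}{(q)_k}z^{K-k}y^kx^k$.
Apply \eqref{qbinom} to $y^K$.
\end{proof}

\subsection{The full twist formula}
For $0\leq k\leq n$, let $E_k$ be the crossingless tangle with $k$ arcs along each of the top and bottom sides of $Q$, and $n-k$ arcs along each of the left and right sides.
It is oriented inward at $\NE$ and $\SW$.
Let $R$ be the operation that attaches a right-handed half twist of the two cables at $\NE$ and $\SE$ (Figure~\ref{half}).
Since clasps slide along cables, $R$ acts linearly on the values of tangles.
Its inverse attaches a left-handed half twist.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth]
\begin{scope}
\draw[thick,->] (1,.9)--(-1,.9);
\draw[thick,->] (-1,-.9)--(1,-.9);
\draw[thick,->] (-1,-.6) to[out=0,in=0] (-1,.6);
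\draw[thick,->] (1,.6) to[out=180,in=180] (1,-.6);
\node at (0,1.1) {$\scriptstyle k$};
\node at (0,-.7) {$\scriptstyle k$};
\node at (-1.1,0) {$\scriptstyle n-k$};
\node at (1.1,0) {$\scriptstyle n-k$};
\node at (0,-1.35) {$E_k$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw[thick,->] (-1,-.9)--(1,-.9) to[out=0,in=180] (3.4,.6);
\draw[thick,->] (1,-.6) to[out=0,in=180] (3.4,.9);
\draw[thick,over] (3.4,-.6) to[out=180,in=0] (1,.9);
\draw[thick,over] (3.4,-.9) to[out=180,in=0] (1,.6);
\draw[thick,->] (1,.9)--(-1,.9);
\draw[thick] (1,.6) to[out=180,in=180] (1,-.6);
\draw[thick,->] (-1,-.6) to[out=0,in=0] (-1,.6);
\node at (0,1.1) {$\scriptstyle k$};
\node at (0,-.7) {$\scriptstyle k$};
\node at (-1.1,0) {$\scriptstyle n-k$};
\node at (1.1,0) {$\scriptstyle n-k$};
\node at (1.2,-1.35) {$RE_k$};
\end{scope}
\end{tikzpicture}
\caption{A half twist. Labels count parallel strands, and the four clasps are not drawn.}
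\label{half}
\end{figure}

\begin{LEM}\label{halftwist}
We have $RE_k=t^{k-n}z^{n-k}x^ky^k$ and $R^{-1}E_k=t^{n-k}z^{n-k}y^kx^k$.
\end{LEM}
\begin{proof}
In $RE_k$, the $k$ top arcs run from $\SE$ to $\NW$ and pass over everything they meet.
Lift them to the highest layers, where they form $x^k$.
The $k$ bottom arcs run from $\SW$ to $\NE$ and pass under everything they meet.
Push them to the lowest layers, where they form $y^k$.

The slab in between contains the $n-k$ left arcs, which are unchanged, and the $n-k$ right arcs, which form a cable with one negative curl.
A curl in a cable is a full twist braid together with one curl of the same sign on each strand.
We remove the braid by \eqref{move}, and the curls by \eqref{curl} at the cost of $t^{k-n}$.
What remains in the slab is $z^{n-k}$, and $z$ is central.

In $R^{-1}E_k$ all crossings are reversed, so $y^k$ lies on top and the curls are positive.
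\end{proof}

\begin{PROP}[Full twist formula]\label{twist}
Put $\Theta=t^{2n}R^2$. For $\varepsilon=\pm1$ and $0\leq K\leq n$,
\[
\Theta^{\varepsilon}E_K=\sum_{k=0}^Kt^{\varepsilon(K+k)}\,p_{K,k}(q^{\varepsilon})\,E_k .
\]
\end{PROP}
\begin{proof}
By Lemmas~\ref{weyl}, \ref{order} and~\ref{halftwist},
\[
RE_K=t^{K-n}\sum_{k=0}^Kp_{K,k}(q)\,z^{n-k}y^kx^k
=\sum_{k=0}^Kt^{K+k-2n}p_{K,k}(q)\,R^{-1}E_k .
\]
Applying $t^{2n}R$ gives the case $\varepsilon=1$.
The last relation in \eqref{rel} can be written as $yx=q^{-1}xy+(1-q^{-1})z$.
Hence the same computation with $(x,y,q,t,R)$ replaced by $(y,x,q^{-1},t^{-1},R^{-1})$ gives the case $\varepsilon=-1$.
\end{proof}

Reversing all orientations does not change the sign of any crossing.
So everything in this section also holds with all arrows reversed.

\section{Colored Jones polynomials of $2$-bridge links}
\subsection{$2$-bridge link diagrams}
Let $a_1,\dots,a_l$ be non-zero integers.
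Take four horizontal strands, numbered $1,2,3,4$ from the top.
Strands $1,3$ point to the left and strands $2,4$ to the right.
From left to right, insert $l$ boxes.
The $j$th box contains $|a_j|$ full twists, right-handed if $a_j>0$ and left-handed if $a_j<0$.
It lies on strands $2,3$ if $j$ is odd and on strands $3,4$ if $j$ is even.

At the left end, join $1$ to $2$ and $3$ to $4$.
At the right end, do the same if $l$ is odd, and join $2$ to $3$ and $1$ to $4$ if $l$ is even.
The resulting diagram is denoted by $[2a_1,\dots,2a_l]$.
Every $2$-bridge knot or link has such a diagram \cite[Chapter~2]{Kawauchi}.
The two strands in each box have opposite directions, so the writhe is $-2(a_1+\dots+a_l)$.

\subsection{The $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ colored Jones polynomials}
For an oriented link diagram $L$, let $L(n)$ be its $n$-cable with a clasp $f_n$ on each component.

\begin{DEF}
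As in \cite{Yuasa17}, we set
\begin{align*}
J^{\mathfrak{sl}_2}_{n+1}(L;q)&=\bigl((-1)^nq^{\frac{n^2+2n}{4}}\bigr)^{-w(L)}\langle L(n)\rangle_2/d_n,\\
J^{\mathfrak{sl}_3}_{(n,0)}(L;q)&=\bigl(q^{\frac{n^2+3n}{3}}\bigr)^{-w(L)}\langle L(n)\rangle_3/d_n .
\end{align*}
\end{DEF}

In both cases the framing factor is $c^{n^2}t^n$, and the cable has writhe $n^2w(L)$.
So both invariants are given by
\begin{equation}\label{J}
J(L)=t^{-nw(L)}\langle L(n)\rangle/d_n .
\end{equation}

For a sequence $\mathbf{k}=(k_0\geq k_1\geq\dots\geq k_m\geq0)$ of integers, put
\[
C(\mathbf{k};q)=\frac{(q)_{k_0}}{(q)_{k_m}}\binom{k_0}{k_0-k_1,\dots,k_{m-1}-k_m,k_m}_{\!q}
\]
and
\begin{align*}
G_2(\mathbf{k};q)&=(-1)^{k_0-k_m}\,q^{\frac{k_0-k_m}{2}}\,q^{\sum_{i=1}^m(k_i^2+k_i)}\,C(\mathbf{k};q),\\
G_3(\mathbf{k};q)&=q^{k_0-k_m}\,q^{\sum_{i=1}^m(k_i^2+2k_i)}\,C(\mathbf{k};q).
\end{align*}

\begin{THM}[Yuasa~\cite{Yuasa17}]\label{main}
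Let $L=[2a_1,\dots,2a_l]$ and $\varepsilon_j=a_j/|a_j|$. For every $n\geq0$,
\begin{align*}
J^{\mathfrak{sl}_3}_{(n,0)}(L;q)
&=\sum q^{K_l-n}\,\frac{(1-q^{n+1})(1-q^{n+2})}{(1-q^{K_l+1})(1-q^{K_l+2})}\prod_{j=1}^lG_3(\mathbf{k}^{(j)};q^{\varepsilon_j}),\\
J^{\mathfrak{sl}_2}_{n+1}(L;q)
&=\sum(-1)^{n-K_l}q^{\frac{K_l-n}{2}}\,\frac{1-q^{n+1}}{1-q^{K_l+1}}\prod_{j=1}^lG_2(\mathbf{k}^{(j)};q^{\varepsilon_j}).
\end{align*}
The sums run over all sequences
\[
\mathbf{k}^{(j)}=\bigl(K_{j-1}=k^{(j)}_0\geq k^{(j)}_1\geq\dots\geq k^{(j)}_{|a_j|}\geq0\bigr),\qquad j=1,\dots,l,
\]
where $K_0=n$ and $K_j=n-k^{(j)}_{|a_j|}$.
\end{THM}
\begin{proof}
Clasps are idempotent and slide along cables, so we may put one on each of the four cables before and after every box.
Distributing the factor $t^{-nw(L)}$ of \eqref{J} among the boxes makes the $j$th box act as $\Theta^{a_j}$.

The part of $L(n)$ to the left of a vertical line between boxes is a tangle with ports $1,2,3,4$.
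For an odd box we name these $\NW,\NE,\SE,\SW$, and for an even box we name them $\SW,\NW,\NE,\SE$.
In each case the box is attached at $\NE$ and $\SE$, so Proposition~\ref{twist} applies (with reversed arrows for odd boxes).
The two namings differ by a quarter turn, which exchanges $E_k$ with $E_{n-k}$.

The left end of the diagram is $E_n=E_{K_0}$.
By Proposition~\ref{twist}, the $j$th box sends $E_{K_{j-1}}$ to a sum over the sequences $\mathbf{k}^{(j)}$.
The term of $\mathbf{k}^{(j)}$ is a multiple of $E_{n-K_j}$, which is $E_{K_j}$ for the next box.
Write $\mathbf{k}^{(j)}=(k_0,\dots,k_m)$ and $\varepsilon=\varepsilon_j$.
Since $t^2=q^{N-1}$, the coefficient of this term telescopes:
\begin{align*}
\prod_{i=1}^mt^{\varepsilon(k_{i-1}+k_i)}p_{k_{i-1},k_i}(q^\varepsilon)
&=t^{\varepsilon(k_0-k_m)}q^{\varepsilon\sum_{i=1}^m(k_i^2+(N-1)k_i)}\,C(\mathbf{k}^{(j)};q^\varepsilon)\\
&=G_N(\mathbf{k}^{(j)};q^\varepsilon).
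\end{align*}

After the last box we have $E_{n-K_l}$.
For either parity of $l$, the right end joins $\NW$ to $\NE$ and $\SW$ to $\SE$, with one clasp on each of these two cables.
The $n-K_l$ top arcs close that many strands of the first clasp.
By Lemma~\ref{trace} this gives $(d_n/d_{K_l})f_{K_l}$.
The second clasp absorbs $f_{K_l}$ and is then completely closed, which gives $d_n$.
This last factor cancels the denominator in \eqref{J}, so
\[
J(L)=\sum\frac{d_n}{d_{K_l}}\prod_{j=1}^lG_N(\mathbf{k}^{(j)};q^{\varepsilon_j}),
\qquad
\frac{d_n}{d_{K_l}}=t^{K_l-n}\prod_{s=1}^{N-1}\frac{1-q^{n+s}}{1-q^{K_l+s}}.
\]
Take $(N,t)=(3,q)$ and $(N,t)=(2,-q^{1/2})$.
\end{proof}

\begin{RMK}\label{misprints}
The statements in the arXiv version of \cite{Yuasa17} differ from Theorem~\ref{main} in two places.
\begin{enumerate}
\item The upper entry of the multinomial coefficient is printed there as $n$.
It must be $K_{j-1}$, the sum of the lower entries.
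With $(q)_n$ in the numerator, the formula for the trefoil $[2,2]$ at $n=1$ would vanish at $q=1$.
Theorem~\ref{main} gives the correct values, $q+q^3-q^4$ for $\mathfrak{sl}_2$ and $q^2+q^4-q^6$ for $\mathfrak{sl}_3$.
\item The $\mathfrak{sl}_2$ formula is printed there with an extra factor $q^{a_j(n^2+2n)}$ for each box, which must be deleted.
For the Hopf link $[2]$ at $n=1$, Theorem~\ref{main} gives the Jones polynomial $-q^{1/2}-q^{5/2}$, and the extra factor would multiply it by $q^3$.
\end{enumerate}
\end{RMK}

\begin{RMK}
The values of $t$ were used only to write the answer in powers of $q$.
If $t$ is left as an indeterminate, then \eqref{skein} and \eqref{curl} define the framed HOMFLY-PT skein and \eqref{rec} defines its symmetrizers.
The same proof then gives the one-row colored HOMFLY-PT invariants of $2$-bridge links.
\end{RMK}

\end{document}
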